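\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lat}{\mathcal{G}}
\newcommand{\pd}{\partial}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\om}{\omega}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cond}{\,|\,}

\title{A short proof of sharpness for the planar random-cluster and Potts models with $q\ge1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duminil-Copin and Manolescu proved that the random-cluster model with $q\ge1$ on a symmetric doubly periodic planar graph has exponentially decaying connection probabilities below $p_c$, and an infinite cluster above $p_c$. We deduce their theorem from a single stochastic domination on finite graphs, which is proved by induction on the number of edges. This domination extends to all $q\ge1$ a lemma of Vanneuville on Bernoulli percolation.

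The proof needs only the textbook properties of the model. It involves no crossing estimates, no influence or decision-tree inequalities and no differential inequalities. The reflection and rotation symmetries of the graph are not required.
\end{abstract}

\section{Introduction}

\paragraph{Main statement.}
The random-cluster model of Fortuin and Kasteleyn is a dependent percolation model. It reduces to Bernoulli percolation when $q=1$, and encodes the correlations of the Ising and Potts models when $q=2,3,\dots$ On a finite graph $G=(V_G,E_G)$, a configuration $\om\in\{0,1\}^{E_G}$ declares each edge $e$ \emph{open} ($\om(e)=1$) or \emph{closed} ($\om(e)=0$). Its \emph{clusters} are the connected components of the graph formed by $V_G$ and the open edges. The measure with edge-weight $p\in[0,1]$ and cluster-weight $q\ge1$ gives to $\om$ a probability proportional to
\[
p^{o(\om)}(1-p)^{|E_G|-o(\om)}q^{k(\om)},
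\]
where $o(\om)$ counts the open edges and $k(\om)$ the clusters. Measures on an infinite graph, called \emph{infinite-volume measures}, are obtained by a limiting procedure recalled in Section~\ref{sec:basic}. Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $q\ge1$ and let $\Lat$ be a connected, locally finite, doubly periodic planar graph. There is $p_c\in[0,1]$ such that every infinite-volume random-cluster measure $\phi_{p,q}$ on $\Lat$ has the following properties.
\begin{itemize}[nolistsep,noitemsep]
\item If $p<p_c$, then for some $c=c(p,q,\Lat)>0$ and all vertices $x,y$,
\begin{equation}\label{eq:main}
\phi_{p,q}(x\text{ and }y\text{ lie in the same cluster})\le\exp(-c|x-y|).
\end{equation}
\item If $p>p_c$, then $\phi_{p,q}$-almost surely some cluster is infinite.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:unique}
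For $p\ne p_c$ there is in fact only one infinite-volume measure. Below $p_c$, this comes out of our proof. Above $p_c$, it is a classical consequence of planar duality, which Theorem~\ref{thm:main} does not rely on. We include the deduction at the end of Section~\ref{sec:mainproof}.
\end{remark}

Theorem~\ref{thm:main} is due to Duminil-Copin and Manolescu \cite{DM16}, who also assume that $\Lat$ is invariant under a reflection and a rotation. Before their work, sharpness was known for $q=1$ \cite{AB87,Men86}, for $q=2$ \cite{ABF87}, and for all $q\ge1$ on the square, triangular and hexagonal lattices \cite{BD12}. The proof in \cite{DM16} combines Russo--Seymour--Welsh type estimates with sharp threshold theorems, as does the later argument of \cite{DRT18}.

The simplest earlier proof that we know for general $q\ge1$ is that of Duminil-Copin, Raoufi and Tassion \cite{DRT19}, which is not limited to the plane. It has three parts: an extension of the OSSS inequality to monotonic measures, a bound on the revealments of a family of decision trees, and the analysis of the resulting system of differential inequalities. Hutchcroft \cite{Hut20} used the OSSS inequality to control the volume of clusters, and it remains the basis of recent extensions such as \cite{PV26}. Here all three parts are replaced by one induction of about a page.

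For $q=1$, very short proofs were found by Duminil-Copin and Tassion \cite{DT16} and by Vanneuville \cite{Van22,Van23}. The work closest to ours is \cite{Van23}, whose strategy we follow. Its author reports that he did not succeed in extending it to other models, and \cite{Van22} mentions the random-cluster model in this respect. Remark~\ref{rem:credit} explains what is borrowed and what is added.

\paragraph{Extensions of Theorem~\ref{thm:main}.}
The same proof covers periodic coupling constants, which are also treated in \cite{DM16}, and lattices of higher dimension. It gives an exponential tail for the volume of clusters below $p_c$, and a mean-field lower bound above $p_c$. Results of this kind are known from \cite{DRT19,Hut20}, so our contribution lies in the proof. See Section~\ref{sec:extensions} for details.

\paragraph{Consequences for the Potts model.}
Let $q\ge2$ be an integer. Under the Edwards--Sokal coupling \cite[Ch.~1]{Gri06}, the probability that the Potts spins at $x$ and $y$ agree exceeds $1/q$ by $(q-1)/q$ times the probability that $x$ and $y$ lie in the same cluster. As in \cite{DM16}, it follows that Potts correlations decay exponentially at every temperature above the critical one.

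\paragraph{Strategy of the proof.}
We fix $q\ge1$ and omit it from the notation. Write $C_x$ for the cluster of $x$ and $\phi_p^0$ for the free infinite-volume measure, and set
\begin{equation}\label{eq:pc}
\theta(p):=\max_{x}\phi^0_p(|C_x|=\infty),\qquad p_c:=\sup\{p\in[0,1]:\theta(p)=0\}.
\end{equation}
With this definition, the substance of the theorem is its first item. Take $p<p_0<p_c$. For a set $S$ of vertices, let $C_S$ be the union of the clusters that meet $S$.

\begin{description}
\item[\emph{Step 1.}] \emph{Wire the vertices of $S$ together. For $h>0$ small, the measure at $p_0$ penalised by the factor $\ee^{-h|C_S|}$ still dominates the measure at $p$.}

The reason is that opening an edge at $S$ adds to $C_S$ at most one cluster. This cluster is stochastically smaller than a cluster of $\phi^0_{p_0}$, which is finite, so the additional penalty is small on average. The domination gives a bound $M^{|S|}$ on the expectation of $\ee^{h|C_S|}$ at $p$.

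\item[\emph{Step 2.}] \emph{When $S$ is a single vertex, this bound is exponential decay for the free measure.}

\item[\emph{Step 3.}] \emph{When $S$ is the boundary of a box, it shows that the wired measure has no infinite cluster.} The free measure is then the only infinite-volume measure.
\end{description}

\begin{remark}\label{rem:credit}
For $q=1$ and $S$ a single vertex, Step 1 is due to Vanneuville \cite{Van23}, who describes the penalty as conditioning the cluster to avoid a ghost field. Step 2 is also his. So is the plan of comparing the two measures one edge at a time along the cluster, which builds on an argument of Russo \cite{Rus82}. The conditioning on $C_S$ used in \eqref{eq:cost} is suggested in a footnote of \cite{Van23}.

For $q>1$, the probability that an edge is open depends on whether its endpoints are connected elsewhere, and this event has different probabilities under the two measures. The new observation is that the required inequality between these probabilities is an instance of the domination being proved, on a graph with one edge fewer. An induction over all graphs and all wired sets $S$ therefore provides it at no cost. Allowing arbitrary $S$ also gives Step 3.
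\end{remark}

\paragraph{Organisation of the paper.}
Section~\ref{sec:notation} collects the standard facts that we use. Step 1 is carried out in Section~\ref{sec:comparison}, and Steps 2 and 3 in Section~\ref{sec:mainproof}. Section~\ref{sec:extensions} contains the extensions.

\section{Notation and basic facts on the model}\label{sec:notation}

\subsection{Graph definitions}

\paragraph{The lattice $\Lat$.}
The graph $\Lat$ is embedded in $\mathbb R^2$ and is preserved by a group of translations generated by two independent vectors. Local finiteness means that degrees are finite and that bounded regions contain finitely many vertices. There are thus finitely many vertices and edges up to translation. Let $D$ be the maximal degree and $L$ the maximal Euclidean distance between neighbours.

Let $\Lambda_n$ be the subgraph induced by the vertices in $[-n,n]^2$, and $\pd\Lambda_n$ the set of its vertices that have a neighbour outside $\Lambda_n$. Then $|\pd\Lambda_n|=O(n)$, whereas the number of translates of a given vertex that lie in $\Lambda_n$ is of order $n^2$.

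\paragraph{Configurations.}
The letters $G$ and $H$ stand for finite subgraphs of $\Lat$, which may be disconnected and may have isolated vertices. For $K\subset V_G$, the graph $G\setminus K$ is obtained by deleting the vertices of $K$ and all edges incident to them.

Clusters are regarded as sets of vertices, and $x\lra y$ means $y\in C_x$. Given $S\subset V_G$ and a configuration $\om$, we write $C_S(\om)=\bigcup_{x\in S}C_x(\om)$, and we let $k_S(\om)$ be the number of clusters disjoint from $S$.

\subsection{Basic properties of the random-cluster model}\label{sec:basic}

The facts quoted below are in \cite[Ch.~3 and 4]{Gri06}; see also \cite[Sec.~2]{DM16} for the doubly periodic setting. The cases $p=0$ and $p=1$ of the theorem are trivial, so edge-weights belong to $(0,1)$ from now on. The expectation of $f$ under a measure $\mu$ is written $\mu[f]$.

\paragraph{Boundary conditions.}
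For $S\subset V_G$, the random-cluster measure on $G$ with the vertices of $S$ wired together is the probability measure
\begin{equation}\label{eq:def}
\phi^S_{p,G}(\om)\ \propto\ \Big(\frac p{1-p}\Big)^{o(\om)}q^{k_S(\om)}.
\end{equation}
If $S$ is empty or a single vertex, this is the \emph{free} measure $\phi^0_{p,G}$ of the introduction. If $G=\Lambda_n$ and $S=\pd\Lambda_n$, it is the \emph{wired} measure $\phi^1_{p,\Lambda_n}$.

\paragraph{Finite energy.}
Given the states of all other edges, an edge is open with probability either $p$ or $p/(p+q(1-p))\le p$. Closing all edges incident to $S$, we obtain
\begin{equation}\label{eq:energy}
\phi^S_{p,G}(C_S=S)\ge(1-p)^{D|S|}.
\end{equation}

\paragraph{Domain Markov property.}
For every possible value $K$ of $C_S$,
\begin{equation}\label{eq:markov}
\text{under }\phi^S_{p,G}(\,\cdot\cond C_S=K),\text{ the configuration on }G\setminus K\text{ has law }\phi^0_{p,G\setminus K}.
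\end{equation}
Indeed, the event $\{C_S=K\}$ depends only on the edges incident to $K$. On this event, $k_S$ is the number of clusters of the configuration on $G\setminus K$, so the weight \eqref{eq:def} factorises.

\paragraph{Stochastic ordering.}
We write $\mu\preceq\nu$ if $\mu[f]\le\nu[f]$ for every bounded increasing function $f$ of the configuration. The FKG inequality implies that, for $f$ increasing and $e\in E_G$,
\begin{equation}\label{eq:fkg}
\phi^S_{p,G}[f\cond\om(e)=0]\le\phi^S_{p,G}[f\cond\om(e)=1].
\end{equation}
The measures also increase with the edge-weight:
\begin{equation}\label{eq:monotone}
\phi^S_{p,G}\preceq\phi^S_{p_0,G}\qquad\text{for }p\le p_0.
\end{equation}

\paragraph{Infinite-volume measures.}
As $n\to\infty$, the measures $\phi^0_{p,\Lambda_n}$ and $\phi^1_{p,\Lambda_n}$ converge weakly. Their limits $\phi^0_p$ and $\phi^1_p$ are invariant and ergodic under the translations of $\Lat$, and inherit finite energy and the FKG inequality. General infinite-volume measures $\phi_p$ may be defined either as limits with arbitrary boundary conditions or through the DLR equations. With either definition, the comparison between boundary conditions gives
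\begin{equation}\label{eq:sandwich}
\phi^0_{p,G}\preceq\phi^0_p\preceq\phi_p\preceq\phi^1_p\preceq\phi^1_{p,\Lambda_n},
\end{equation}
where the first and last inequalities concern the restrictions to $G$ and $\Lambda_n$ respectively. Nothing else about $\phi_p$ will be used.

\section{Comparison with the penalised measure}\label{sec:comparison}

Throughout this section, fix $p_0\in(0,1)$ and $h>0$. For a finite subgraph $G$ and $S\subset V_G$, define the \emph{penalised measure}
\[
\psi^S_G(\om):=\frac{\ee^{-h|C_S(\om)|}\,\phi^S_{p_0,G}(\om)}{\phi^S_{p_0,G}[\ee^{-h|C_S|}]}.
\]
With the convention $\ee^{-\infty}=0$, set
\[
a=a(p_0,h):=\min_{x\in V_\Lat}\phi^0_{p_0}[\ee^{-h|C_x|}]\le1.
\]
Since $\ee^{-h|C_x|}$ is a decreasing function of the configuration, \eqref{eq:sandwich} gives
\begin{equation}\label{eq:a}
\phi^0_{p_0,G}[\ee^{-h|C_x|}]\ge a\qquad\text{for all finite }G\text{ and all }x\in V_G.
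\end{equation}

\begin{proposition}\label{prop:comparison}
Suppose that $p\in(0,1)$ satisfies
\begin{equation}\label{eq:hyp}
\frac p{1-p}\le a\,\frac{p_0}{1-p_0}.
\end{equation}
Then $\phi^S_{p,G}\preceq\psi^S_G$ for every finite subgraph $G$ of $\Lat$ and every $S\subset V_G$.
\end{proposition}

We first record the consequence that will be used in the next section.

\begin{corollary}\label{cor:moment}
Assume \eqref{eq:hyp} and set $M:=\ee^h(1-p_0)^{-D}$. For every finite $G$ and every $S\subset V_G$,
\[
\phi^S_{p,G}[\ee^{h|C_S|}]\le M^{|S|}.
\]
\end{corollary}

\begin{proof}
Apply the proposition to the increasing function $\ee^{h|C_S|}$, and then use \eqref{eq:energy}:
\[
\phi^S_{p,G}[\ee^{h|C_S|}]\le\psi^S_G[\ee^{h|C_S|}]=\frac1{\phi^S_{p_0,G}[\ee^{-h|C_S|}]}\le\frac{\ee^{h|S|}}{\phi^S_{p_0,G}(C_S=S)}\le M^{|S|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
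Put $\lambda=p/(1-p)$ and $\lambda_0=p_0/(1-p_0)$. Then $\lambda\le a\lambda_0$, and in particular $p\le p_0$. We argue by induction on $|E_G|$, for all sets $S$ simultaneously. Abbreviate $\phi=\phi^S_{p,G}$ and $\psi=\psi^S_G$.

If no edge of $G$ is incident to $S$, then $C_S=S$ in every configuration. Hence $\psi=\phi^S_{p_0,G}$, and the claim is \eqref{eq:monotone}. This covers the case $E_G=\emptyset$.

Otherwise, choose an edge $e=(u,x)$ of $G$ with $u\in S$; the vertex $x$ may or may not belong to $S$. Let $H=(V_G,E_G\setminus\{e\})$. For a configuration $\eta$ on $H$, let $\eta^0$ and $\eta^1$ be its extensions to $G$ in which $e$ is closed and open respectively.

\medskip\noindent\emph{Comparison given the state of $e$.}
Set $S_0=S$ and $S_1=S\cup\{x\}$. Because $u\in S$, we have
\[
C_S(\eta^i)=C_{S_i}(\eta)\quad\text{and}\quad k_S(\eta^i)=k_{S_i}(\eta)\qquad\text{for }i=0,1.
\]
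Conditionally on $\om(e)=i$, the configuration on $H$ therefore has law $\phi^{S_i}_{p,H}$ under $\phi$, and law $\psi^{S_i}_H$ under $\psi$. By the induction hypothesis, every increasing $f$ satisfies
\begin{equation}\label{eq:conditional}
\phi[f\cond\om(e)=i]\le\psi[f\cond\om(e)=i]\qquad\text{for }i=0,1.
\end{equation}

\medskip\noindent\emph{Comparison of the probabilities that $e$ is open.}
Let $s=\phi(\om(e)=1)$ and $t=\psi(\om(e)=1)$. We show that $s\le t$. Define
\[
g(\eta):=\begin{cases}1&\text{if }x\in C_S(\eta),\\ 1/q&\text{otherwise.}\end{cases}
\]
This function depends only on $C_S(\eta)$, and it is increasing because $q\ge1$. Opening $e$ multiplies $q^{k_S}$ by $g(\eta)$ and adds to $C_S$ the set $C_x(\eta)\setminus C_S(\eta)$. Consequently,
\[
\phi(\eta^1)=\lambda\,g(\eta)\,\phi(\eta^0)\qquad\text{and}\qquad
\psi(\eta^1)=\lambda_0\,g(\eta)\,\ee^{-h|C_x(\eta)\setminus C_S(\eta)|}\,\psi(\eta^0).
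\]
Summing over $\eta$, and dividing by $1-s$ and $1-t$ respectively, we find
\begin{equation}\label{eq:odds}
\frac s{1-s}=\lambda\,\phi^S_{p,H}[g]\qquad\text{and}\qquad
\frac t{1-t}=\lambda_0\,\psi^S_H\big[g\,\ee^{-h|C_x\setminus C_S|}\big].
\end{equation}
Next, for every possible value $K$ of $C_S$,
\begin{equation}\label{eq:cost}
\psi^S_H\big[\ee^{-h|C_x\setminus C_S|}\,\big|\,C_S=K\big]\ge a.
\end{equation}
Indeed, if $x\in K$, the left-hand side equals $1$. Suppose that $x\notin K$. The penalty is constant on $\{C_S=K\}$, so $\psi^S_H$ and $\phi^S_{p_0,H}$ agree once conditioned on this event. By \eqref{eq:markov}, the left-hand side equals $\phi^0_{p_0,H\setminus K}[\ee^{-h|C_x|}]$, which is at least $a$ by \eqref{eq:a}.

Since $g$ is a positive function of $C_S$, we deduce from \eqref{eq:odds} and \eqref{eq:cost} that
\[
\frac t{1-t}\ \ge\ a\lambda_0\,\psi^S_H[g]\ \ge\ \lambda\,\psi^S_H[g]\ \ge\ \lambda\,\phi^S_{p,H}[g]\ =\ \frac s{1-s}.
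\]
The last inequality is the induction hypothesis again, applied on $H$ to the increasing function~$g$. Thus $s\le t$.

\medskip\noindent\emph{Conclusion.}
Let $f$ be increasing and put $f_i=\phi[f\cond\om(e)=i]$. By \eqref{eq:fkg}, $f_0\le f_1$. Using first \eqref{eq:conditional} and then $s\le t$, we obtain
\[
\psi[f]\ \ge\ (1-t)f_0+tf_1\ \ge\ (1-s)f_0+sf_1\ =\ \phi[f].\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

To pass from the free measure to the others, we use a classical criterion of Aizenman, Chayes, Chayes and Newman \cite{ACCN88}. Its short proof is recalled after that of the theorem.

\begin{lemma}\label{lem:unique}
If all clusters are $\phi^1_p$-almost surely finite, then every infinite-volume measure with edge-weight $p$ is equal to $\phi^0_p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\theta$ and $p_c$ by \eqref{eq:pc}, and note that $\theta$ is non-decreasing by \eqref{eq:monotone}. If $p>p_c$, an infinite cluster exists with positive $\phi^0_p$-probability. This probability is $1$ by ergodicity, and \eqref{eq:sandwich} gives the same conclusion for every $\phi_p$.

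Now let $p<p_c$ and choose $p_0\in(p,p_c)$. All clusters are $\phi^0_{p_0}$-almost surely finite, and there are finitely many vertices up to translation. Hence $a(p_0,h)\to1$ as $h\downarrow0$. Fix $h>0$ so small that \eqref{eq:hyp} holds. We apply Corollary~\ref{cor:moment} twice, both times with $G=\Lambda_n$.

\medskip\noindent\emph{The free measure.}
Take $S=\{x\}$. Markov's inequality gives $\phi^0_{p,\Lambda_n}(|C_x|\ge r)\le M\ee^{-hr}$ for all $r\ge0$. The event $\{|C_x|\ge r\}$ depends on finitely many edges, so we may let $n\to\infty$ to get
\begin{equation}\label{eq:volume}
\phi^0_p(|C_x|\ge r)\le M\ee^{-hr}.
\end{equation}
If $x\ne y$ and $x\lra y$, then $|C_x|\ge|x-y|/L$ and $C_x\ne\{x\}$. By \eqref{eq:volume} and \eqref{eq:energy},
\[
\phi^0_p(x\lra y)\le\min\big\{M\ee^{-h|x-y|/L},\,\rho\big\},\qquad\text{where }\rho:=1-(1-p)^D<1.
\]
Choose $\alpha\in(0,1)$ so small that $M^\alpha\rho^{1-\alpha}\le1$. The minimum is at most the geometric mean of its two terms with weights $\alpha$ and $1-\alpha$. This proves \eqref{eq:main} for $\phi^0_p$ with $c=\alpha h/L$, the case $x=y$ being trivial.

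\medskip\noindent\emph{The other measures.}
Take $S=\pd\Lambda_n$. A vertex of $\Lambda_n$ whose cluster is infinite is joined to $\pd\Lambda_n$ by an open path inside $\Lambda_n$. By \eqref{eq:sandwich} and Jensen's inequality,
\[
\sum_{x\in V_{\Lambda_n}}\phi^1_p(|C_x|=\infty)\ \le\ \phi^1_{p,\Lambda_n}\big[|C_{\pd\Lambda_n}|\big]\ \le\ \frac{\log M}h\,|\pd\Lambda_n|\ =\ O(n).
\]
If $\phi^1_p(|C_x|=\infty)$ were positive for some $x$, translation invariance would make the left-hand side of order $n^2$. All clusters are therefore $\phi^1_p$-almost surely finite. By Lemma~\ref{lem:unique}, every infinite-volume measure $\phi_p$ equals $\phi^0_p$, and so satisfies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Let $A$ be an increasing event depending on finitely many edges, and let $U$ be the set of their endpoints. Fix $r$, and take $n$ so large that $U$ lies in $\Lambda_n$ at graph distance at least $r$ from $\pd\Lambda_n$. Under $\phi^1_{p,\Lambda_n}$, condition on $C_{\pd\Lambda_n}$. If this set avoids $U$, the conditional probability of $A$ is at most $\phi^0_p(A)$, by \eqref{eq:markov} and \eqref{eq:sandwich}. If it meets $U$, then $|C_x|\ge r$ for some $x\in U$. Hence
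\[
\phi^1_{p,\Lambda_n}(A)\le\phi^0_p(A)+\sum_{x\in U}\phi^1_{p,\Lambda_n}(|C_x|\ge r).
\]
Letting $n\to\infty$ and then $r\to\infty$ gives $\phi^1_p(A)\le\phi^0_p(A)$. By \eqref{eq:sandwich}, all infinite-volume measures agree on such events $A$, and these events determine the measure.
\end{proof}

Theorem~\ref{thm:main} is now proved, together with the uniqueness of the measure for $p<p_c$. For completeness, we justify the other half of Remark~\ref{rem:unique}.

\paragraph{Uniqueness of the measure for $p>p_c$.}
Let $\om^*$ be the configuration on the dual graph $\Lat^*$ whose open edges are those crossing closed edges of $\om$. Define $p^*$ by $pp^*=q(1-p)(1-p^*)$. The map $\om\mapsto\om^*$ sends $\phi^0_p$ and $\phi^1_p$ to the measures $\phi^1_{p^*}$ and $\phi^0_{p^*}$ on $\Lat^*$ respectively \cite[Sec.~6.1]{Gri06}. We quote two results on translation-invariant percolation measures on doubly periodic planar graphs.
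\begin{itemize}[nolistsep,noitemsep]
\item If the measure has finite energy, there is almost surely at most one infinite cluster. This is the Burton--Keane theorem \cite{BK89}, whose proof is written for $\mathbb Z^d$ and applies to any periodic lattice.
\item If the measure satisfies the FKG inequality, it is impossible that $\om$ and $\om^*$ both have exactly one infinite cluster almost surely. This is due to Sheffield \cite{She05}; see \cite[Thm.~1.5]{DRT19} for this formulation.
\end{itemize}
Let $p>p_c$ and sample $\om$ from $\phi^0_p$. By the first result, $\om$ has almost surely exactly one infinite cluster. If $\om^*$ had an infinite cluster with positive probability, then by ergodicity and the first result it would almost surely have exactly one, contradicting the second result. Lemma~\ref{lem:unique} therefore applies on $\Lat^*$ and gives $\phi^1_{p^*}=\phi^0_{p^*}$. Thus $\phi^0_p=\phi^1_p$, and uniqueness follows from \eqref{eq:sandwich}.

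\section{Discussion of some extensions}\label{sec:extensions}

\paragraph{Coupling constants.}
Let $(J_e)$ be positive and periodic, and replace the factor $(p/(1-p))^{o(\om)}$ in \eqref{eq:def} by $\prod_e(\ee^{\beta J_e}-1)^{\om(e)}$. In the proof of Proposition~\ref{prop:comparison}, the numbers $\lambda$ and $\lambda_0$ become $\ee^{\beta J_e}-1$ and $\ee^{\beta_0J_e}-1$, where $e$ is the edge being removed. By convexity of the exponential, $\lambda\le a\lambda_0$ holds for every $e$ as soon as $\beta\le a\beta_0$. This condition replaces \eqref{eq:hyp}, and $\exp(-\beta\max_eJ_e)$ replaces $1-p$ in \eqref{eq:energy}. The rest is unchanged, so Theorem~\ref{thm:main} holds with $\beta$ and $\beta_c$ in place of $p$ and $p_c$.

\paragraph{The mean-field bound.}
Section~\ref{sec:comparison} does not require $p_0$ to be subcritical. Let $p_0\in(p_c,1)$, and note that $a(p_0,h)\to1-\theta(p_0)$ as $h\downarrow0$. Any $p$ with $\frac p{1-p}<(1-\theta(p_0))\frac{p_0}{1-p_0}$ then satisfies \eqref{eq:hyp} for some $h>0$. It therefore satisfies \eqref{eq:volume}, which forces $p\le p_c$. Hence $(1-\theta(p_0))\frac{p_0}{1-p_0}\le\frac{p_c}{1-p_c}$, that is,
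\[
\theta(p_0)\ge\frac{p_0-p_c}{p_0(1-p_c)}.
\]
The bound obtained for Bernoulli percolation in \cite{DT16} thus holds in the same form for all $q\ge1$.

\paragraph{Other graphs and other models.}
Planarity was needed only for the uniqueness of the measure above $p_c$. The proof of Theorem~\ref{thm:main} uses periodicity and the fact that the boundary of a box is negligible compared with its volume. It therefore applies to $\mathbb Z^d$, to slabs, and to finite-range interactions on these graphs.

In two respects, \cite{DRT19} goes further than we do. It bounds $\phi^1_{p,\Lambda_n}(0\lra\pd\Lambda_n)$ exponentially in $n$, an estimate that is not part of Theorem~\ref{thm:main}. Moreover, its OSSS inequality holds for every monotonic measure, whereas our induction uses the form of the weights \eqref{eq:def}, through \eqref{eq:markov} and \eqref{eq:odds}. We do not know whether Proposition~\ref{prop:comparison} has an analogue in that generality.

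\begin{thebibliography}{99}
\small

\bibitem{AB87}
M.~Aizenman and D.~J. Barsky, \emph{Sharpness of the phase transition in percolation models}, Comm. Math. Phys., 108 (1987), pp.~489--526.

\bibitem{ABF87}
M.~Aizenman, D.~J. Barsky and R.~Fern\'andez, \emph{The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys., 47 (1987), pp.~343--374.

\bibitem{ACCN88}
M.~Aizenman, J.~T. Chayes, L.~Chayes and C.~M. Newman, \emph{Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models}, J. Stat. Phys., 50 (1988), pp.~1--40.

\bibitem{BD12}
V.~Beffara and H.~Duminil-Copin, \emph{The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$}, Probab. Theory Related Fields, 153 (2012), pp.~511--542.

\bibitem{BK89}
R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys., 121 (1989), pp.~501--505.

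\bibitem{DM16}
H.~Duminil-Copin and I.~Manolescu, \emph{The phase transitions of the planar random-cluster and Potts models with $q\ge1$ are sharp}, Probab. Theory Related Fields, 164 (2016), pp.~865--892. arXiv:1409.3748.

\bibitem{DRT18}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion, \emph{A new computation of the critical point for the planar random-cluster model with $q\ge1$}, Ann. Inst. Henri Poincar\'e Probab. Stat., 54 (2018), pp.~422--436.

\bibitem{DRT19}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion, \emph{Sharp phase transition for the random-cluster and Potts models via decision trees}, Ann. of Math., 189 (2019), pp.~75--99. arXiv:1705.03104.

\bibitem{DT16}
H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation on $\mathbb Z^d$}, Enseign. Math., 62 (2016), pp.~199--206.

\bibitem{Gri06}
G.~Grimmett, \emph{The Random-Cluster Model}, Grundlehren der mathematischen Wissenschaften 333, Springer, 2006.

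\bibitem{Hut20}
T.~Hutchcroft, \emph{New critical exponent inequalities for percolation and the random cluster model}, Probab. Math. Phys., 1 (2020), pp.~147--165. arXiv:1901.10363.

\bibitem{Men86}
M.~V. Menshikov, \emph{Coincidence of critical points in percolation problems}, Dokl. Akad. Nauk SSSR, 288 (1986), pp.~1308--1311.

\bibitem{PV26}
C.~Panagiotis and W.~Veitch, \emph{Subcritical sharpness for real-valued spin models}, arXiv:2605.31344, 2026.

\bibitem{Rus82}
L.~Russo, \emph{An approximate zero-one law}, Z. Wahrsch. Verw. Gebiete, 61 (1982), pp.~129--139.

\bibitem{She05}
S.~Sheffield, \emph{Random surfaces}, Ast\'erisque, 304 (2005).

\bibitem{Van22}
H.~Vanneuville, \emph{Sharpness of Bernoulli percolation via couplings}, arXiv:2201.08223, 2022.

\bibitem{Van23}
H.~Vanneuville, \emph{Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison}, arXiv:2304.12110, 2023.

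\end{thebibliography}

\end{document}
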